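# Nonlinear renewal theorems and optimal sample sizes for sequential tests of nonparametric hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine to within $o(1)$ observations the smallest expected sample size of a level $\alpha$ sequential test between two composite hypotheses, either of which may be infinite-dimensional. The hypotheses are compact Donsker classes with an exponentially integrable envelope, unique Kullback–Leibler projections and nonarithmetic log-likelihood ratios. No differentiability or convexity is assumed. The answer consists of $\log(1/\alpha)$, a fixed-sample information quantity and the classical overshoot constant, and it covers both Bayes and minimax criteria. The error is $O(1)$ without the uniqueness and nonarithmetic conditions, and an intermediate expansion holds beyond Donsker classes. The proof rests on a nonlinear renewal theorem for log Bayes factors whose perturbations may have any order $o(\sqrt n)$ and need not change slowly.

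## 1. Introduction

Let $X_1,X_2,\ldots$ be i.i.d. observations, and let $\mathcal P$ and $\mathcal Q$ be disjoint classes of laws $P,Q$ with positive densities $p,q$ relative to a $\sigma$-finite measure $\lambda$. A test of $\mathcal P$ of level $\alpha$ is a possibly randomized stopping time $T$ with $\sup_{P\in\mathcal P}P\{T<\infty\}\le\alpha$. Write $Qf=\int fq\,d\lambda$ and

$$(1.1)\qquad K(Q,P)=Q\log(q/p),\quad \mu(Q)=\inf_{P\in\mathcal P}K(Q,P),\quad b=\log(1/\alpha),\quad n_Q=\lfloor b/\mu(Q)\rfloor .$$

By a prior we mean a discrete probability measure. For a prior $V$ on $\mathcal Q$, define

$$(1.2)\qquad B_\alpha(V)=\inf\Big\{\int\mu(Q)E_QT\,dV(Q):\ T\text{ has level }\alpha\Big\}.$$

These numbers determine all attainable upper bounds on the function $Q\mapsto E_QT$; see Theorem 2.2.

Put $q^k=\prod_{i\le k}q(X_i)$ and $q_V^k=\int q^k\,dV$, and define $p^k$ and $p_W^k$ in the same way for a prior $W$ on $\mathcal P$. If $P_Q$ attains the infimum in (1.1) and $\ell_Q=\log(q/p_Q)$, the log Bayes factor is a perturbed random walk under $Q$:

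$$(1.3)\qquad Z_k=\log\frac{q_V^k}{p_W^k}=S_k+\xi_k,\qquad S_k=\sum_{i\le k}\ell_Q(X_i),\qquad T_x=\inf\{k\ge0:Z_k\ge x\}.$$

Nonlinear renewal theory was developed largely to evaluate rules such as $T_b$; see Pollak and Siegmund [19], Lai and Siegmund [14] and Woodroofe [26]. Its usual hypothesis is that $\xi_k$ changes slowly over windows of length $n^a$ around $n$, for some $a>1/2$. Woodroofe [27] weakened this hypothesis for the limit law of the overshoot. Nagai and Zhang [17] retained it and expanded $ET_b$ up to $o(1)$ for perturbations of unbounded variability, motivated by a nonparametric two-sample test. Such expansions evaluate a given rule. They leave open how small the expected sample size can be.

For simple hypotheses that question is settled by the optimality of the sequential probability ratio test [5, 24]. Lorden [16] obtained optimality up to $o(1)$ for finitely many laws; see also [11]. For a simple null and a one-parameter exponential family, Pollak [18] found the minimax value $b+\frac12\log b+O(1)$, and Fellouris and Tartakovsky [10] reduced the error to $o(1)$. Related work of Lorden on exponential families is described in [21], and Lai [13] treated invariant tests. For general nonparametric hypotheses, the results we know identify the first order term $b/\mu(Q)$ [1, 8, 20] or give a central limit theorem for a particular rule [7].

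In this paper we prove that, for regular Donsker classes and uniformly in $V$,

$$(1.4)\qquad B_\alpha(V)=b+R_b(V)+\int\kappa\,dV+o(1),$$

where $\kappa(Q)$ is the overshoot constant of the walk $S_k$ and

$$(1.5)\qquad R_b(V)=\sup_WR_b(V,W),\qquad R_b(V,W)=\int\Big\{n_Q\mu(Q)-E_Q\log\frac{q_V^{n_Q}}{p_W^{n_Q}}\Big\}dV(Q).$$

No stopping time appears in (1.5). Thus the whole cost of the hypotheses being composite is the information lost at a deterministic sample size. This is the subject of Section 2. In Section 3 we evaluate the cost in an infinite-dimensional problem, where it can be of order $b^\gamma$ for any $0<\gamma<1/2$.

The difficulty is that the least favorable priors are unknown and depend on $b$, so no Laplace approximation of $\xi_k$ is available. We use instead the symmetry of the posterior in the observations to control the conditional drift of $\xi_k$. This gives, in Section 4, an optimal stopping theorem and a nonlinear renewal theorem that are uniform in the priors.

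## 2. Minimal expected sample sizes

We assume throughout that there are measurable functions $L,\bar q$ and a constant $t_0>0$ such that

$$(2.1)\qquad |\log(p/p')|\le L\ \ (P,P'\in\mathcal P\cup\mathcal Q),\qquad q\le\bar q\ \ (Q\in\mathcal Q),\qquad\int e^{t_0L}\bar q\,d\lambda<\infty .$$

We also assume that $\mathcal P$ and $\mathcal Q$ are compact in the metric $d(P,P')=\|\log(p/p')\|$, where $\|f\|^2=\int f^2\bar q\,d\lambda$. Since $|q-q'|\le\bar q|\log(q/q')|$,

$$(2.2)\qquad Q|f|\le\|f\|,\qquad|Qf-Q'f|\le d(Q,Q')\|f\|\qquad(Q,Q'\in\mathcal Q).$$

Hence $K$ is continuous, $P_Q$ exists, and $\mu$ is continuous and positive on $\mathcal Q$.

Let $\mathcal L=\{\log(p/p'):P,P'\in\mathcal P\cup\mathcal Q\}$ and, under $Q$, let

$$\Delta_k(\delta)=\sup_{f\in\mathcal L,\ \|f\|\le\delta}\Big|\sum_{i\le k}\{f(X_i)-Qf\}\Big|,\qquad\Delta_k=\Delta_k(\infty).$$

All such suprema are assumed measurable. Let $M(\epsilon)$ be the larger of the covering numbers of $\mathcal P$ and $\mathcal Q$ by closed $\epsilon$-balls centered in the respective class. Define

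$$(2.3)\qquad e_b=\inf_{\epsilon>0}\{\log M(\epsilon)+b\epsilon^2\},\qquad s_b=\sqrt b+e_b+\sup_{Q\in\mathcal Q}E_Q\Delta_{\lceil b\rceil}.$$

Our last standing assumption is the Glivenko–Cantelli condition $s_b=o(b)$.

The pair $(\mathcal P,\mathcal Q)$ is called *Donsker* if

$$(2.4)\qquad\lim_{\epsilon\to0}\epsilon^2\log M(\epsilon)=0,\qquad\lim_{\delta\to0}\limsup_{k\to\infty}\sup_{Q\in\mathcal Q}k^{-1/2}E_Q\Delta_k(\delta)=0 .$$

In that case $e_b=o(\sqrt b)$ and $s_b=O(\sqrt b)$. A Donsker pair is called *regular* if, for every $Q\in\mathcal Q$, the projection $P_Q$ is unique and $\ell_Q(X_1)$ is nonarithmetic under $Q$.

For a regular pair, let $\rho(Q)$ and $\nu(Q)$ be the limits of $E_Q\omega$ and $E_Qe^{-\omega}$, where $\omega$ is the overshoot of $S_k$ over a level tending to infinity. By Woodroofe [26, Chapter 2],

$$(2.5)\qquad\rho=\frac{E_QS_1^2}{2\mu}-\sum_{k\ge1}\frac{E_QS_k^-}{k},\qquad\nu=\frac1\mu\exp\Big\{-\sum_{k\ge1}\frac{E_Qe^{-S_k^+}}{k}\Big\}.$$

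Set $\kappa=\rho+\log\nu$. Uniqueness and compactness make $Q\mapsto P_Q$ continuous, and the series in (2.5) converge uniformly by (2.1). Thus $\rho$, $\nu$ and $\kappa$ are continuous on $\mathcal Q$.

**Theorem 2.1.** *The following hold as $\alpha\to0$, uniformly over all priors $V$ on $\mathcal Q$.*

(i) *$R_b(V)=O(s_b)$ and $B_\alpha(V)=b+R_b(V)+O(s_b^2/b)$. In particular, the error is $O(1)$ for every Donsker pair.*

(ii) *For a regular pair, (1.4) holds.*

**Theorem 2.2.** *For every bounded function $\Psi$ on $\mathcal Q$, with the minimum taken over tests of level $\alpha$,*

$$(2.6)\qquad\min_T\sup_{Q\in\mathcal Q}\{\mu(Q)E_QT-\Psi(Q)\}=\sup_V\Big\{B_\alpha(V)-\int\Psi\,dV\Big\}.$$

*For a regular pair, the right-hand side is $b+\sup_V\{R_b(V)+\int(\kappa-\Psi)dV\}+o(1)$ uniformly in $\Psi$, and*

$$(2.7)\qquad\min_T\sup_{Q\in\mathcal Q}E_QT=\sup_V\frac{b+R_b(V)+\int\kappa\,dV}{\int\mu\,dV}+o(1).$$

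The next result is an asymptotic Wald–Wolfowitz theorem for composite hypotheses.

**Theorem 2.3.** *Suppose both $(\mathcal P,\mathcal Q)$ and $(\mathcal Q,\mathcal P)$ satisfy the standing assumptions and are regular. Let $\alpha,\beta\to0$ with $\beta\log(1/\alpha)+\alpha\log(1/\beta)\to0$. Consider tests that stop and accept one of the hypotheses, with error probabilities at most $\alpha$ on $\mathcal P$ and at most $\beta$ on $\mathcal Q$. For any priors $V$ and $W$, a single such test minimizes both $\int\mu(Q)E_QT\,dV$ and its counterpart under $W$ to within $o(1)$. The first minimum equals the right-hand side of (1.4).*

**Remark 2.1.** For a simple alternative $Q$ and $n=n_Q$, (1.4) reads

$$\mu\min_TE_QT=b+\Big\{n\mu-\inf_WE_Q\log(q^n/p_W^n)\Big\}+\kappa+o(1).$$

The infimum is the largest expected logarithm of an e-variable based on $n$ observations [12, 15]. These optimal e-variables need not form an e-process as $n$ varies [6]. They nevertheless determine the optimal sequential sample size at each level $\alpha$.

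**Remark 2.2.** For a simple null, $R_b(V)$ is the average coding redundancy of $q_V^k$ at the sample sizes $k=n_Q$. If $\mathcal Q$ is also finite, $R_b(V)$ tends to the entropy of $V$. Then (2.6) with $\Psi=0$ gives $b+\log\sum_Qe^{\kappa(Q)}+o(1)$, the minimax value studied in [10].

**Remark 2.3.** The optimal tests are obtained from a minimax theorem and are not explicit in general. We do not claim that the error in Theorem 2.1 (i) is sharp outside the Donsker case.

The proofs use two preliminary facts.

*Interchange of min and sup.* A randomized stopping time is determined by the conditional probabilities of $\{T=k\}$ given $X_1,\ldots,X_k$. These sequences form a convex set, compact in the product of the weak* topologies of $L^\infty(\lambda^k)$; compare [3]. On this set $E_Q(T\wedge m)$, $P\{T\le m\}$ and their mixtures are continuous and affine.

Fan's theorem [9] permits the interchange of min and sup for a function that is convex and lower semicontinuous in a variable ranging over a compact convex set, and concave in the other variable. It therefore applies to the truncated functionals. By compactness, a minimum over $T$ commutes with an increasing limit of lower semicontinuous functions. Letting $m\to\infty$, the interchange is valid for the untruncated functionals as well.

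*Reference priors.* Choose $\epsilon$ with $\log M(\epsilon)+b\epsilon^2\le e_b+1$. Let $\{Q_j\}$ be a minimal $\epsilon$-net of $\mathcal Q$, and let $\{\mathcal B_l\}$ be a minimal cover of $\mathcal P$ by closed $\epsilon$-balls of $\mathcal P$. Let $P_{jl}$ minimize $K(Q_j,\cdot)$ over $\mathcal B_l$. Let $V_0$ and $W_0$ be uniform on $\{Q_j\}$ and $\{P_{jl}\}$. If $d(Q,Q_j)\le\epsilon$ and $P_Q\in\mathcal B_l$, then (2.2) gives

$$(2.8)\qquad\begin{aligned}K(Q,Q_j)&\le(Q-Q_j)\log(q/q_j)\le\epsilon^2,\\ K(Q,P_{jl})-\mu(Q)&\le(Q-Q_j)\log(p_Q/p_{jl})\le2\epsilon^2 .\end{aligned}$$

As in [25], put $T^0_c=\inf\{k:q_{V_0}^k\ge e^c\sup_{P\in\mathcal P}p^k\}$. This test has level $e^{-c}$ by Ville's inequality. Under $Q$, (2.8) shows that $\log(q_{V_0}^k/\sup_Pp^k)\ge k\mu(Q)-2\Delta_k-Cs_b(1+k/b)$. The tail bound (4.3) below then gives, for large $b$,

$$(2.9)\qquad\sup_{Q\in\mathcal Q}E_QT_c^0\le Cc,\qquad c\ge b .$$

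*Proof of Theorem* 2.1. Let $\varepsilon_b$ denote terms that are uniformly $O(s_b^2/b)$ in case (i) and uniformly $o(1)$ in case (ii). In case (i) put $\kappa=0$. We prove the slightly stronger statement

$$(2.10)\qquad B_{\exp(-b')}(V)=b'+R_b(V)+\int\kappa\,dV+\varepsilon_b,\qquad|b'-b|\le1 .$$

*Step 1: The Lagrangian.* Write $P_W\{\cdot\}=\int P\{\cdot\}dW$ and

$$\Lambda_c(V,W)=\inf_T\Big[\int\mu(Q)E_QT\,dV+e^cP_W\{T<\infty\}\Big].$$

Put $\eta=b^{-2}$, $\tilde V=(1-\eta)V+\eta V_0$ and $\tilde W=(1-\eta)W+\eta W_0$. By (2.8), the index (4.1) satisfies $\iota_b(\tilde V,\tilde W)\le C(e_b+\log b)$. Hence Theorem 4.1 applies to the process $Z_k$ built from $(\tilde V,\tilde W)$. A change of measure gives

$$P_{\tilde W}\{T<\infty\}=\int E_Q[e^{-Z_T};T<\infty]\,d\tilde V(Q).$$

With $J_c$ as in (4.2), it follows that $\Lambda_c(V,\tilde W)\ge(1-\eta)\int\inf_TJ_c(T)\,dV$.

The nearly optimal rule $T$ in Theorem 4.1 does not depend on $Q$ and has $e^{c-Z_T}\le C$. For this rule, $\Lambda_c(V,\tilde W)\le\int J_c(T)dV+C\eta$. Since both integrals are $O(b)$, we get for $|c-b|\le s_b$

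$$\Lambda_c(V,\tilde W)=c+1+\int\{\kappa(Q)-E_Q\xi_{n_Q}\}dV+\varepsilon_b .$$

Next, $-\int E_Q\xi_{n_Q}dV$ differs from $R_b(V,\tilde W)$ by $\int E_Q\log(q_{\tilde V}^{n_Q}/q_V^{n_Q})dV$. This integral is at least $\log(1-\eta)$ and at most

$$\eta\sum_{k\le Cb}\int E_Q\big[q_{V_0}^k/q_V^k\big]dV=O(\eta b).$$

Therefore

$$(2.11)\qquad\Lambda_c(V,\tilde W)=c+1+R_b(V,\tilde W)+\int\kappa\,dV+\varepsilon_b,\qquad|c-b|\le s_b .$$

Since $p_{\tilde W}^k\ge(1-\eta)p_W^k$, we have $\sup_WR_b(V,\tilde W)=R_b(V)+O(\eta)$. The bound $R_b(V)=O(s_b)$ now follows from $E_Q\xi_{n_Q}=O(s_b)$ in Theorem 4.1.

*Step 2: The lower bound.* A test of level $e^{-b'}$ satisfies $\int\mu(Q)E_QT\,dV\ge\Lambda_{b'}(V,\tilde W)-1$ for every $W$. Apply (2.11) and take the supremum over $W$.

*Step 3: The upper bound.* Interchange the minimum over $T$ with the supremum over the multipliers $e^cW$, and then use $(1-\eta)P_W\le P_{\tilde W}$. This gives

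$$B_{\exp(-b')}(V)=\sup_{c,W}\{\Lambda_c(V,W)-e^{c-b'}\}\le\sup_{c,W}\{\Lambda_c(V,\tilde W)-(1-\eta)e^{c-b'}\}.$$

For $|c-b|\le s_b$, use (2.11) and $c+1-(1-\eta)e^{c-b'}\le b'-\log(1-\eta)$. For $c<b-s_b$, use $\Lambda_c\le\Lambda_{b-s_b}$ and (2.11). For $c>b+s_b$, (2.9) gives $\Lambda_c\le Cc$, so the expression in braces is negative for large $b$. This proves (2.10). □

*Proof of Theorem* 2.2. The tests of level $\alpha$ form a closed convex set. Write the supremum over $Q$ as a supremum over priors and interchange it with the minimum. This gives (2.6).

Taking $\Psi=t\mu$ shows that $\sup_QE_QT\le t$ is attainable if and only if $B_\alpha(V)\le t\int\mu\,dV$ for every $V$. The remaining assertions follow from the uniformity in Theorem 2.1. □

*Proof of Theorem* 2.3. Given a test with the stated error probabilities, stop when it rejects $\mathcal P$. If it accepts $\mathcal P$, run $T^0_{b+\log b}$ on fresh observations. This is a one-sided test of level $\alpha(1+1/b)$, and by (2.9) its expected sample size under $Q$ exceeds the original one by $O(\beta b)=o(1)$. Thus (2.10) gives the lower bound, and the argument under $W$ is symmetric.

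Conversely, take an optimal one-sided test for $V$ of level $\alpha(1-1/b)$, and take its minimum with $T^0_{b+\log b}$. The result has level $\alpha$, terminates under every $Q$, and attains (1.4) by (2.10). Run it in parallel with the corresponding level $\beta$ test of $\mathcal Q$, and stop at the first rejection. □

## 3. Examples

Condition (2.4) holds whenever $\mathcal L$ has a finite bracketing entropy integral for $\|\cdot\|$, by [22, Lemma 19.34]. Subject to (2.1), this covers Lipschitz parametrizations by compact Euclidean sets, whether identifiable or not. It also covers log-densities on $[0,1]^m$ in Hölder balls of order greater than $m/2$ [23, Section 2.7].

For instance, consider pairs drawn from $F$ and $G$ on $[0,1]$, and the Lehmann alternative $G=F^\vartheta$ with fixed $\vartheta\ge2$. Let $\log F'$ range over a closed Hölder ball of order in $(1/2,1]$. Under the null $F=G$, let the common log-density range over a ball large enough to contain every $\log\{(F'+G')/2\}$ arising from the alternative.

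Then (2.1) holds with $\bar q$ constant and $L(x,y)=C(1+|\log y|)$. The unique projection has both marginals equal to $(F+G)/2$, and $\ell_Q$ has a continuous law that does not depend on $F$. The pair is therefore regular. The problem with unrestricted $F$, for which the rank test of [17] is designed, does not satisfy our assumptions.

We now give an example in which both hypotheses are infinite-dimensional and the expansion is explicit. Fix $0<\gamma<1/2$, and put $a_j=j^{-1/(2\gamma)}$ and $\mu=\sum_ja_j^2$. Each observation is a sequence $(U_j,U_j')_{j\ge1}$ of independent normal variables with unit variance. The hypotheses are that, for all $j$,

$$(3.1)\qquad\mathcal P:\ EU_j=0,\ EU_j'\in\{a_j,-2a_j\};\qquad\mathcal Q:\ EU_j\in\{a_j,-a_j\},\ EU_j'=0 .$$

With $N$ standard normal, define

$$I(x)=x-E\log\cosh(x+\sqrt xN),\qquad\chi(x)=\max_{0\le w\le1}E\log\{w+(1-w)e^{3\sqrt xN-3x/2}\}.$$

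**Theorem 3.1.** *Let $c_\gamma=\int_0^\infty(I+\chi)(t^{-1/\gamma})\,dt$, and let $\kappa$ be the overshoot constant of the normal walk with mean $\mu$ and variance $2\mu$. For the hypotheses (3.1),*

$$\mu\min_T\sup_{Q\in\mathcal Q}E_QT=b+c_\gamma(b/\mu)^\gamma-\tfrac12\log2+\kappa+o(1).$$

*Proof.* Let $\lambda$ be the law with all means zero. Since $\sum a_j<\infty$, (2.1) holds with $\bar q=\exp(\sum a_j|U_j|)$ and $L=C\{1+\sum a_j(|U_j|+|U_j'|)\}$.

Under the normalized product measure $\bar q\lambda$ the coordinates are symmetric, with variances bounded above and below. So $d$ is equivalent to the Euclidean distance between the means, and $\log M(\epsilon)=O(\epsilon^{-2\gamma/(1-\gamma)})$. Two laws within distance $\delta$ share their first $J(\delta)$ pairs of means, where $J(\delta)\to\infty$ as $\delta\to0$. Hence $E_Q\Delta_k(\delta)\le C\sqrt k\sum_{j>J(\delta)}a_j$, and (2.4) holds. The unique projection has $EU_j'=a_j$, and $\ell_Q$ is normal with mean $\mu$ and variance $2\mu$. Thus the pair is regular.

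Put $n=\lfloor b/\mu\rfloor$ and $x_j=na_j^2$. Then $R_b(V)$ is the sum of two terms.

The first is the mutual information between the signs of the $EU_j$ and the sample. It is at most $\sum_jI(x_j)$, because the coordinates are independent given the signs and $I(x_j)$ is the capacity of the $j$th coordinate. Independent uniform signs in the first $J$ coordinates approach this bound as $J\to\infty$.

The second term is $n\mu/2-\inf_WK'(W)$, where $K'(W)$ is the divergence of the $U'$-sample from its $W$-mixture. For coordinate $j$ alone, the minimal divergence is $x_j/2-\chi(x_j)$. Product priors on the first $J$ coordinates show that $\inf_WK'(W)\le\sum_j\{x_j/2-\chi(x_j)\}$. For the reverse inequality, the first order condition in $w$ says that the optimal likelihood ratio in coordinate $j$ has mean at most one under both null values. The product of these ratios over $j\le J$ then has mean at most one under every $P_W$, and Jensen's inequality applies. Hence

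$$\sup_VR_b(V)=\sum_{j\ge1}\psi(j/n^\gamma),\qquad\psi(t)=(I+\chi)(t^{-1/\gamma}).$$

The function $I$ is smooth and increases to $\log2$, and $0\le I(x),\chi(x)\le x/2$. Write $Y=3\sqrt xN-3x/2$ and $\pi=(1-w)e^Y/\{w+(1-w)e^Y\}$. The expectation defining $\chi$ has $x$-derivative $E\{\frac92\pi(1-\pi)-\frac32\pi\}$, which is bounded in absolute value by $3E\pi$. So $\chi$ is Lipschitz.

For large $x$, that expectation is negative when $w\le1/2$, while for $w\ge1/2$ we have $E\pi\le Ee^{Y/6}=e^{-x/8}$. Thus $\chi'$ is integrable and $\chi(\infty)=0$. Consequently $\psi'$ is integrable and $\psi(0+)=\log2$. Euler's summation formula gives

$$\sum_{j\ge1}\psi(j/m)=mc_\gamma-\tfrac12\log2+\int_0^\infty\big(mt-\lfloor mt\rfloor-\tfrac12\big)\psi'(t)\,dt .$$

The last integral tends to zero as $m\to\infty$ by the Riemann–Lebesgue lemma. Take $m=n^\gamma$ and apply (2.7). □

**Remark 3.1.** Slow change can fail for regular pairs. Let $Q$ be standard normal in $\mathbb R^2$, and let $\mathcal P$ consist of its translates by $(1+2|t|^a)^{1/2}(\cos t,\sin t)$, $|t|\le1$, with $a>3$. Let $W$ give mass proportional to $4^{-l}$ to each dyadic rational of level $l$. Then $-\xi_n$ equals $\sup_t\log(p_t^n/p_0^n)$ up to $O_P(\log n)$.

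Put $\gamma=(a-2)/(2a-2)$, so that $\gamma>1/4$. Rescaling $t$ by $n^{\gamma-1/2}$ shows that $-\xi_n/n^\gamma$ converges in law to $\sup_t(tN-|t|^a)$, and that the maximizer has exact order $n^{\gamma-1/2}$. Over the next $\sqrt n$ observations, $\log(p_t^k/p_0^k)$ at that maximizer changes by a conditionally normal variable with mean $o_P(1)$ and standard deviation of order $n^{\gamma-1/4}$. So the slow change conditions of [14, 17] fail, whereas Theorem 4.2 applies.

## 4. Optimal stopping and a nonlinear renewal theorem

The priors in this section may depend on $b$. They enter our hypotheses only through the following version of the index of resolvability of Barron and Cover [2]:

$$(4.1)\qquad\iota_b(V,W)=\sup_{Q\in\mathcal Q}\Big[\min_{Q'}\big\{bK(Q,Q')-\log V\{Q'\}\big\}+\min_P\big\{b(K(Q,P)-\mu(Q))-\log W\{P\}\big\}\Big].$$

For $Q\in\mathcal Q$ write $E=E_Q$, $\mu=\mu(Q)$, $n=n_Q$ and $s=s_b$. For a stopping time $T$, let

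$$(4.2)\qquad J_c(T)=E\{\mu T+e^{c-Z_T}\},$$

with $J_c(T)=\infty$ if $ET=\infty$. For a regular pair, define

$$T^*=\inf\Big\{k:\int\frac{q^k}{\nu(Q)}\,dV(Q)\ge e^cp_W^k\Big\}.$$

Weights of this kind go back to Lorden [16]; see also [10, 11]. We first state the two results of this section.

**Theorem 4.1.** *The following hold as $b\to\infty$, uniformly in $Q\in\mathcal Q$ and $|c-b|\le s_b$. The priors affect the error terms only through the bound on $\iota_b$.*

(i) *If $\iota_b(V,W)=O(s_b)$, then $E\xi_n=O(s_b)$, and both $\inf_TJ_c(T)$ and $J_c(T_c)$ equal $c-E\xi_n+O(s_b^2/b)$.*

(ii) *If the pair is regular and $\iota_b(V,W)=o(\sqrt b)$, then both $\inf_TJ_c(T)$ and $J_c(T^*)$ equal $c+1+\kappa(Q)-E\xi_n+o(1)$.*

**Theorem 4.2.** *Under the conditions of Theorem 4.1 (ii), uniformly in $Q\in\mathcal Q$,*

$$\mu ET_b=b-E\xi_n+\rho(Q)+o(1),\qquad Ee^{b-Z_{T_b}}=\nu(Q)+o(1).$$

We refer to the two sets of hypotheses in Theorem 4.1 as cases (i) and (ii). Below, $b$ is large, and $C$ and $c_0$ denote positive constants that do not depend on $Q,V,W,b$ or $c$.

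The sequence $E\Delta_k$ is nondecreasing and subadditive, so $E\Delta_k\le s(1+k/b)$. The $i$th increment of the Doob martingale of $\Delta_k$ is bounded by $L(X_i)+QL$. Hence (2.1) gives $Ee^{t(\Delta_k-E\Delta_k)}\le e^{Ckt^2}$ for $0\le t\le t_0/2$. Since $s\ge\sqrt b$, it follows that

$$(4.3)\qquad\Pr\{\Delta_k\ge s(1+k/b)+x\}\le e^{-c_0\min(x,\,x^2/k)},\qquad\max_{k\le2n+1}Ee^{2\Delta_k/s}\le C .$$

The two mixtures in $Z_k$ can be treated together. Let $(\Pi,g_*)$ be $(V,q)$ or $(W,p_Q)$. For a density $g$ in the corresponding class, put

$$f_g=\log(g/g_*),\qquad D(g)=-Qf_g\ge0,\qquad Y_k=\log\int\exp\Big\{\sum_{i\le k}f_g(X_i)\Big\}d\Pi(g).$$

Then $\xi_k=Y_k^V-Y_k^W$. Retaining only the best atom in (4.1) gives the lower bounds in

$$(4.4)\qquad-\Delta_k-\iota_b(1+k/b)\le Y_k\le\Delta_k,\qquad EY_k\ge-\iota_b(1+k/b).$$

In particular $E\xi_n=O(s)$, and

$$(4.5)\qquad|Z_k-k\mu|\le3\Delta_k+Cs(1+k/b).$$

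Let $\langle\cdot\rangle_k$ denote the posterior mean under $\Pi$ given $X_1,\ldots,X_k$. Define

$$y_k(x)=\log\langle e^{f_g(x)}\rangle_k,\qquad\Gamma_k^\Pi=Qy_k+2\langle D\rangle_k,\qquad\Gamma_k=\Gamma_k^V+\Gamma_k^W .$$

Jensen's inequality gives $y_k\ge\langle f_g\rangle_k$, so $\Gamma_k^\Pi$ dominates both $\langle D\rangle_k$ and $|Qy_k|$. The increment $Z_{k+1}-Z_k$ equals $\zeta_k(X_{k+1})$, where $\zeta_k=\ell_Q+y_k^V-y_k^W$. By (2.1), $|y_k|\le L$ and $|\zeta_k|\le L$. Thus

$$(4.6)\qquad|Q\zeta_k-\mu|\le\Gamma_k\le C .$$

In case (ii), compactness and the uniqueness of $P_Q$ give, for every $\epsilon>0$, a constant $C_\epsilon$ such that

$$(4.7)\qquad\|f_g\|\le\epsilon+C_\epsilon D(g).$$

Put $h_k=-\log\langle1/\nu\rangle_k^V$, so that $T^*=\inf\{k:Z_k\ge c+h_k\}$. We have

$$Q|y_k|\le Q(y_k-\langle f_g\rangle_k)+\langle\|f_g\|\rangle_k\le\Gamma_k^\Pi+\langle\|f_g\|\rangle_k .$$

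This, (4.7) and the uniform continuity of $\nu$ give, with a new $C_\epsilon$,

$$(4.8)\qquad Q|\zeta_k-\ell_Q|+|h_k-\log\nu(Q)|\le\epsilon+C_\epsilon\Gamma_k .$$

Four lemmas are needed. The first replaces the slow change condition. Its leave-one-out step is of the kind used for self-bounding functions [4].

**Lemma 4.1.** *Uniformly for $n/2\le k\le2n$, $E[e^{\Delta_k/s}\Gamma_k]\le Cs/b$. In case (ii), also $E\Gamma_k=o(b^{-1/2})$.*

*Proof.* Fix one of the two mixtures and put

$$\Omega_k=\sup_g\Big\{\sum_{i\le k}f_g(X_i)+kD(g)/2\Big\}.$$

Then $0\le\Omega_k\le\Delta_k$. By Jensen's inequality,

$$(4.9)\qquad k\langle D\rangle_k/2\le\log\langle e^{kD/2}\rangle_k\le\Omega_k-Y_k .$$

By Bayes' formula, $e^{-y_k(X_{k+1})}=\langle e^{-f_g(X_{k+1})}\rangle_{k+1}$. Hence $y_k(X_{k+1})\le\langle f_g(X_{k+1})\rangle_{k+1}$. The posterior at time $k+1$ is symmetric in the observations. So, for every symmetric function $G\ge0$ of $X_1,\ldots,X_{k+1}$,

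$$(4.10)\qquad E[Gy_k(X_{k+1})]\le\frac1{k+1}E\Big[G\Big\langle\sum_{i\le k+1}f_g(X_i)\Big\rangle_{k+1}\Big]\le\frac{E[G\Omega_{k+1}]}{k+1}.$$

Put $G_k=e^{\Delta_k/s}$. Then $|G_{k+1}-G_k|\le G_k(e^{\{L(X_{k+1})+QL\}/s}-1)$. By (4.10), (2.1) and (4.3),

$$E[G_kQy_k]=E[G_ky_k(X_{k+1})]\le\frac{E[G_{k+1}\Delta_{k+1}]}{k+1}+\frac Cs\le\frac{Cs}b .$$

Also (4.9), (4.4) and (4.3) give $E[G_k\langle D\rangle_k]\le(2/k)E[G_k(2\Delta_k+Cs)]\le Cs/b$. This proves the first assertion.

In case (ii), (4.7) shows that $D(g)\ge c_\delta>0$ whenever $\|f_g\|>\delta$. Thus $\Omega_k\le\Delta_k(\delta)+(\Delta_k-kc_\delta/2)^+$, and $E\Omega_k=o(\sqrt k)$ by (2.4) and (4.3). Now (4.9), (4.10) with $G=1$, and (4.4) yield

$$E\Gamma_k^\Pi\le\frac{E\Omega_{k+1}}{k+1}+\frac{4(E\Omega_k-EY_k)}k=o(b^{-1/2}).\qquad\square$$

Define

$$\underline T=n\wedge T_{b-3s},\qquad\overline T=n\vee T_{b+3s},\qquad\mathcal E=E\sum_{k=\underline T}^{\overline T}\Gamma_k .$$

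**Lemma 4.2.** *We have $E\overline T\le Cb$ and $\mathcal E\le Cs^2/b$. In case (ii), $\mathcal E=o(1)$.*

*Proof.* If $2n<k\le\overline T$, then $Z_{k-1}<b+3s$, so $\Delta_{k-1}\ge c_0k$ by (4.5). By (4.3), $\Pr\{\overline T\ge k\}\le e^{-c_0k}$ for $k>2n$, with a new $c_0$. This bounds $E\overline T$ and shows that the indices $k>2n$ contribute $o(1)$ to $\mathcal E$.

Let $\Delta_{j,k}$ be the analogue of $\Delta_{k-j}$ for $X_{j+1},\ldots,X_k$. Let $\mathcal A$ be the event that $\Delta_{j,k}\le\mu(k-j)/6+2s$ for all $0\le j<k\le2n$. By (4.3), $\Pr(\mathcal A^c)\le Cb^2e^{-c_0s}$. So $\mathcal A^c$ contributes $o(1)$ to the sum over $k\le2n$.

We claim that on $\mathcal A$,

$$(4.11)\qquad\Delta_k\ge\mu|k-n|/6-Cs\qquad\text{if }\underline T\le k\le\overline T\wedge2n .$$

If $k<n$, take $j=T_{b-3s}\le k$. Then (4.5) gives $3\Delta_j\ge\mu(n-j)-Cs$. If $k>n$, take $j=k-1$. Then $Z_j<b+3s$, and (4.5) gives $3\Delta_j\ge\mu(k-n)-Cs$. In both cases (4.11) follows from $\Delta_k\ge\Delta_j-\Delta_{j,k}$.

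By (4.11) and (4.3), the indices $k<n/2$ contribute $o(1)$. For $n/2\le k\le2n$, (4.11) and Lemma 4.1 give

$$E[\Gamma_k;\ \mathcal A,\ \underline T\le k\le\overline T]\le Ce^{-\mu|k-n|/(6s)}E[e^{\Delta_k/s}\Gamma_k]\le C(s/b)e^{-\mu|k-n|/(6s)} .$$

Summation gives $\mathcal E\le Cs^2/b$.

In case (ii), $s=O(\sqrt b)$. For fixed $m$, the indices with $|k-n|\le ms$ contribute $o(1)$ by the second part of Lemma 4.1. The others contribute at most $Ce^{-c_0m}+o(1)$. Let $m\to\infty$. □

**Lemma 4.3.** *Let $|x-b|\le2s$ and $\omega_x=Z_{T_x}-x$. Then, for $w\ge0$ and $1\le j\le s$,*

$$E(\omega_x-w)^+\le C(1+\mathcal E)e^{-t_0w},\qquad E(T_x-T_{x-j})\le C(j+\mathcal E).$$

*Proof.* Put $m_j=E(T_x-T_{x-j})$. Optional sampling and (4.6) give

$$(4.12)\qquad\mu m_j\le j+E\omega_x+\mathcal E,\qquad j\le s .$$

For $j>s$ we have $m_j\le Cb\le Cj^2$.

The expected number of indices $k<T_x$ with $Z_k\in[x-j,x-j+1)$ is at most $m_j$. A jump from that interval has overshoot at most $L(X_{k+1})-j+1$. Therefore

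$$E(\omega_x-w)^+\le\sum_{j\ge1}m_j\,Q(L-j+1-w)^+\le C(1+E\omega_x+\mathcal E)e^{-t_0w}.$$

The mean $E\omega_x$ is finite, being at most $E\overline T\cdot QL$. Choosing $w$ with $Ce^{-t_0w}\le1/2$ shows that $E\omega_x\le C(1+\mathcal E)$. Substitute this in the last display and in (4.12). □

The last lemma is the classical solution of the unperturbed problem [5, 16], in the form we need. Put $\phi(z)=z+e^{-z}$, and note that $\phi\ge1$.

**Lemma 4.4.** *For a regular pair and a fixed $Q$, let $u(z)=\inf_\tau E\phi(z+S_\tau)$ over stopping times $\tau\ge0$ with finite mean. Put $\bar u(z)=Eu(z+S_1)$ and $h=\log\nu(Q)$. Then $u$ is Lipschitz and $u=\min(\phi,\bar u)$. Moreover, $u=\bar u$ on $(-\infty,h]$, $u=\phi$ on $[h,\infty)$, and $u(z)\to1+\kappa(Q)$ as $z\to-\infty$.*

*Proof.* By Wald's identity, $u(z)=z+v(e^{-z})$, where $v(x)=\inf_\tau E(\mu\tau+xe^{-S_\tau})$. The function $v$ is concave, equals $x$ for $0\le x\le\mu$, and is $O(\log x)$ as $x\to\infty$. Thus $\{u=\phi\}=[h_0,\infty)$ for some finite $h_0$.

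This is a Markov stopping problem with nonnegative terminal cost and a positive cost per step. So $u=\min(\phi,\bar u)$, and it is optimal to stop on first entering $[h_0,\infty)$ [5]. Applying the optimal rule for $z$ at a point $z'$ with $|z'-z|\le1$ shows that $u$ is Lipschitz, since $\phi'$ is bounded on $[h_0-1,\infty)$.

By the renewal theorem, the cost of stopping on first entering $[h',\infty)$ tends to $h'+\rho+\nu e^{-h'}$ as $z\to-\infty$. This is uniquely minimized at $h'=\log\nu$, where it equals $1+\kappa$. Hence $h_0=h$ and $u(-\infty)=1+\kappa$. □

*Proof of Theorem* 4.1. Choose $C_0\ge\log(1/\mu)$ uniformly in $Q$. In case (ii), require also $C_0\ge\sup_{\mathcal Q}|\log\nu|$.

*Step 1: Removal of the perturbation.* For $T\le\overline T$, optional sampling gives

$$(4.13)\qquad J_c(T)=c-E\xi_n+E\phi(Z_T-c)+E\Big[\sum_{k<n}(Q\zeta_k-\mu)-\sum_{k<T}(Q\zeta_k-\mu)\Big].$$

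By (4.6), the last term is bounded in absolute value by $\mathcal E+Cb\Pr\{T<\underline T\}$.

The rules $T_c$ and $T^*$ lie between $T_{c-C_0}$ and $T_{c+C_0}$. For them this probability is zero, and $J_c\le Cb$.

For the lower bound, it thus suffices to consider $T$ with $J_c(T)\le Cb$. We may also assume $T\le T_{c+C_0}$, because stopping at $T_{c+C_0}$ has terminal cost at most $\mu$, the cost of one more observation. On $\{T<\underline T\}$ we have $c-Z_T>2s$. Markov's inequality therefore gives $\Pr\{T<\underline T\}\le Cbe^{-2s}$. For all the rules under consideration,

$$(4.14)\qquad J_c(T)=c-E\xi_n+E\phi(Z_T-c)+O(\mathcal E)+o(1).$$

Since $\phi\ge1$, and $E\phi(Z_{T_c}-c)\le C(1+\mathcal E)$ by Lemma 4.3, part (i) follows from Lemma 4.2.

*Step 2: The lower bound in case* (ii). By compactness, it suffices to argue along sequences $b\to\infty$ on which $Q$ converges to some $Q_\infty$. Let $u,\bar u,h$ and $\kappa$ refer to $Q_\infty$, and put $z_k=Z_k-c$. Since $u$ is Lipschitz, (4.8), (2.2) and $\|\ell_Q-\ell_{Q_\infty}\|\to0$ give, for each $\epsilon>0$ and all large $b$,

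$$(4.15)\qquad\big|E[u(z_{k+1})\mid X_1,\ldots,X_k]-\bar u(z_k)\big|+|h_k-h|\le\epsilon+C_\epsilon\Gamma_k .$$

Fix a large $A>C_0$ and put $\sigma=T_{c-A}$. By Lemmas 4.2 and 4.3,

$$(4.16)\qquad E\sum_{k=\sigma}^{T_{c+C_0}}(\epsilon+C_\epsilon\Gamma_k)\le CA\epsilon+o(1).$$

As $\epsilon$ is arbitrary, optional sampling shows that, uniformly over $T\le T_{c+C_0}$,

$$(4.17)\qquad E[u(z_T)-u(z_\sigma);\,T\ge\sigma]=E\sum_{\sigma\le k<T}(\bar u-u)(z_k)+o(1).$$

Now $z_\sigma=-A+\omega_{c-A}$. By Lemmas 4.3 and 4.4,

$$(4.18)\qquad\lim_{A\to\infty}\limsup_{b\to\infty}E|u(z_\sigma)-1-\kappa|=0 .$$

On $\{T\ge\sigma\}$, use $\phi\ge u$, $\bar u\ge u$ and (4.17). On $\{T<\sigma\}$, use $\phi(z_T)\ge\phi(-A)\ge1+\kappa$, which holds for large $A$. With (4.18) this gives $E\phi(z_T)\ge1+\kappa-o(1)$. The lower bound follows from (4.14).

*Step 3: The upper bound in case* (ii). We have $\sigma\le T^*\le T_{c+C_0}$. For $k<T^*$, $z_k<h_k$, so Lemma 4.4 gives

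$$(\bar u-u)(z_k)\le C(z_k-h)^+\le C|h_k-h| .$$

At $k=T^*$, $z_k\ge h_k\ge-C_0$, so

$$(\phi-u)(z_k)\le C(h-z_k)^+\le C|h_k-h| .$$

By (4.15) and (4.16), the sum of these errors over $\sigma\le k\le T^*$ has expectation $o(1)$ for fixed $A$. Thus (4.17) yields $E\phi(z_{T^*})\le Eu(z_\sigma)+o(1)$. Now (4.18) and (4.14) complete the proof. □

*Proof of Theorem* 4.2. Take $c=b-\log\nu(Q)$. Steps 1 and 3 apply equally with $h_k$ replaced by the constant $\log\nu(Q)$, in which case $T^*$ becomes $T_b$. Hence

$$J_c(T_b)=c+1+\kappa(Q)-E\xi_n+o(1).$$

Put $y=Ee^{c-Z_{T_b}}$. For each fixed real $x$, the lower bound in Theorem 4.1 (ii) at $c+x$ gives

$$(e^x-1)y=J_{c+x}(T_b)-J_c(T_b)\ge x+o(1).$$

Letting $x\to0$ from both sides shows that $y\to1$. This is the second assertion. The first follows from $\mu ET_b=J_c(T_b)-y$ and $\kappa=\rho+\log\nu$. □

## References

[1] Agrawal, S. and Ramdas, A. (2025). On stopping times of power-one sequential tests: tight lower and upper bounds. arXiv:2504.19952.

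[2] Barron, A. R. and Cover, T. M. (1991). Minimum complexity density estimation. *IEEE Trans. Inform. Theory* **37** 1034–1054.

[3] Baxter, J. R. and Chacon, R. V. (1977). Compactness of stopping times. *Z. Wahrsch. Verw. Gebiete* **40** 169–181.

[4] Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford Univ. Press.

[5] Chow, Y. S., Robbins, H. and Siegmund, D. (1971). *Great Expectations: The Theory of Optimal Stopping*. Houghton Mifflin.

[6] Corenflos, A. (2026). An iterated-logarithm price of anytime validity for log-optimal e-processes. arXiv:2611.11874.

[7] Deep, V. and Agrawal, S. (2026). Beyond first-order asymptotics in sequential mean testing. arXiv:2606.04520.

[8] Degenne, R. and Serré, G. (2026). The optimal rates of sequential testing and bandit identification. arXiv:2612.05673.

[9] Fan, K. (1953). Minimax theorems. *Proc. Natl. Acad. Sci. USA* **39** 42–47.

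[10] Fellouris, G. and Tartakovsky, A. G. (2012). Nearly minimax one-sided mixture-based sequential tests. *Sequential Anal.* **31** 297–325.

[11] Fellouris, G. and Tartakovsky, A. G. (2013). Almost optimal sequential tests of discrete composite hypotheses. *Statist. Sinica* **23** 1717–1741.

[12] Grünwald, P., de Heide, R. and Koolen, W. (2024). Safe testing. *J. R. Stat. Soc. Ser. B* **86** 1091–1128.

[13] Lai, T. L. (1981). Asymptotic optimality of invariant sequential probability ratio tests. *Ann. Statist.* **9** 318–333.

[14] Lai, T. L. and Siegmund, D. (1977, 1979). A nonlinear renewal theory with applications to sequential analysis I, II. *Ann. Statist.* **5** 946–954; **7** 60–76.

[15] Larsson, M., Ramdas, A. and Ruf, J. (2025). The numeraire e-variable and reverse information projection. *Ann. Statist.* **53** 1015–1043.

[16] Lorden, G. (1977). Nearly-optimal sequential tests for finitely many parameter values. *Ann. Statist.* **5** 1–21.

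[17] Nagai, K. and Zhang, C.-H. (2006). Nonlinear renewal theorems for random walks with perturbations of intermediate order. *IMS Lecture Notes Monogr. Ser.* **50** 164–175.

[18] Pollak, M. (1978). Optimality and almost optimality of mixture stopping rules. *Ann. Statist.* **6** 910–916.

[19] Pollak, M. and Siegmund, D. (1975). Approximations to the expected sample size of certain sequential tests. *Ann. Statist.* **3** 1267–1282.

[20] Shekhar, S. (2025). Optimal anytime-valid tests for composite nulls. arXiv:2512.20039.

[21] Tartakovsky, A. G., Bartroff, J., Fuh, C.-D. and Xing, H. (2025). Change, dependence, and discovery: celebrating the work of T. L. Lai. arXiv:2510.20023.

[22] van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press.

[23] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

[24] Wald, A. and Wolfowitz, J. (1948). Optimum character of the sequential probability ratio test. *Ann. Math. Statist.* **19** 326–339.

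[25] Wasserman, L., Ramdas, A. and Balakrishnan, S. (2020). Universal inference. *Proc. Natl. Acad. Sci. USA* **117** 16880–16890.

[26] Woodroofe, M. (1982). *Nonlinear Renewal Theory in Sequential Analysis*. SIAM.

[27] Woodroofe, M. (1990). On the nonlinear renewal theorem. *Ann. Probab.* **18** 1790–1805.
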